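\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bb}{{\boldsymbol b}}
\newcommand{\pf}{\noindent{\bf Proof}\hspace{.1in}}
\newcommand{\qed}{\hfill\mbox{\rule{1.2mm}{3mm}}\medskip}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\GL}{GL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Hilbert's twenty-first problem with double poles}
\author{Claude}
\date{Autonomous unpublished manuscript}
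\maketitle

\begin{abstract}
We prove that every representation of the fundamental group of the
Riemann sphere with $n\geq 3$ punctures is the monodromy of a regular
singular system which has at most double poles at the punctures and no
other singularities. More generally, any bounds on the Poincar\'e ranks
with sum $n-2$ can be achieved. In particular, the Poincar\'e rank in
Plemelj's theorem is bounded by $n-2$, independently of the size of the
system. We show that this bound is optimal up to a factor $2$, and we
give a version for curves of higher genus.

\vspace{.1in}
\noindent
Keywords: Riemann-Hilbert problem, Poincar\'e rank,
Harder-Narasimhan filtration.

\vspace{.1in}
\noindent
34M50, 34M35, 14H60.
\end{abstract}

\section{Introduction}

\subsection{The Riemann-Hilbert problem}

Let $D=\{a_1,\ldots,a_n\}$ be a set of $n\geq 3$ points of $\PP^1$.
By a system of rank $p$ on $(\PP^1,D)$, we mean an equation
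$dy=\omega y$, where $\omega$ is a $p\times p$ matrix of rational
one-forms without poles outside $D$. It is called regular if its
solutions have moderate growth at the points of $D$. Its Poincar\'e rank
at $a_i$ is the least integer $r_i\geq 0$ such that $\omega$ has a pole
of order at most $r_i+1$ at $a_i$. If all $r_i$ are $0$, the system is
called Fuchsian.

Hilbert's twenty-first problem asks whether every representation
\[
 \rho:\pi_1(\PP^1\setminus D)\longrightarrow \GL_p(\CC)
\]
is the monodromy of a Fuchsian system on $(\PP^1,D)$. The answer is
positive if $p=2$ (Dekkers \cite{Dekkers}) or if $\rho$ is irreducible
(Bolibrukh \cite{Bolibrukh2}, Kostov \cite{Kostov}). It is negative in
general, as Bolibrukh discovered \cite{Bolibrukh1}.
See \cite{AB,GP} for surveys.

\paragraph{The orders of the poles}
Because simple poles are not enough, one would like to know which orders
are enough. Plemelj \cite{Plemelj} proved that $\rho$ is always realized
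by a regular system whose Poincar\'e ranks vanish except at one
prescribed point $a_i$. Let $r(\rho,a_i)$ denote the least possible
Poincar\'e rank at that point. Let $r(p,n)$ denote the supremum of
$r(\rho,a_i)$ over all $D$, all $i$ and all $\rho$ of rank $p$.

The problem of estimating these numbers goes back to Bolibrukh
(see \cite{AB,GP}). The best general estimate known to us is due to
V'yugin and Gontsov \cite{VG}:
\[
 r(p,n)\leq (p-1)(n-1).
\]
It leaves open whether the orders of the poles can be bounded
independently of $p$, even for three singular points.

\subsection{Main result}

\begin{theorem}
\label{thm:main}
Let $r_1,\ldots,r_n$ be non-negative integers with $\sum r_i\geq n-2$.
Then, every representation $\rho$, of any rank, is the monodromy of a
regular system on $(\PP^1,D)$ whose Poincar\'e rank at $a_i$ is at most
$r_i$ for each $i$.
\end{theorem}

The two extreme ways to distribute $n-2$ give the following.

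\begin{corollary}
\label{cor:main}
\mbox{}
\begin{description}
\item[\rm(i)]
Every $\rho$ is the monodromy of a regular system on $(\PP^1,D)$ with
poles of order at most $2$. The poles at two prescribed points can be
taken to be at most simple.
\item[\rm(ii)]
We have $r(p,n)\leq n-2$ for all $p$.
\end{description}
\end{corollary}

In view of Bolibrukh's counterexamples, (i) says that $2$ is exactly the
least order of poles for which Hilbert's problem is always solvable.
We also have a lower bound for the sum of the Poincar\'e ranks.

\begin{theorem}
\label{thm:lower}
For any $D$ and any even $p\geq 4$, there exists $\rho$ of rank $p$ such
that the Poincar\'e ranks of every regular system on $(\PP^1,D)$ with
monodromy $\rho$ satisfy
\[
 \sum_{i=1}^n r_i\geq \frac{p-2}{2(p-1)}\,(n-2).
\]
\end{theorem}

The right hand side exceeds $(n-3)/2$ if $p\geq n$. Therefore,
\[
 \Bigl\lceil\frac{n-2}{2}\Bigr\rceil\leq \sup_p r(p,n)\leq n-2.
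\]
For $n=3$, the supremum is $1$. For $n\geq 4$, we determine its order of
growth, but not its exact value.

\subsection{Two further results}
\label{subsection:further}

\paragraph{Individual representations}
Let $y_0\leq\cdots\leq y_{m-1}$ be real numbers. We define their
{\em spread} as the least $w\geq 0$ such that, for each $0<h<m$, the mean
of the $h$ largest terms exceeds the mean of all terms by at most
$w(m-h)/2$. For example, an arithmetic progression with difference $w$
has spread $w$. For a vector bundle $\cE$ on a compact Riemann surface,
let $w(\cE)$ be the spread of its Harder-Narasimhan slopes, counted with
multiplicities. On $\PP^1$, it is the spread of the splitting type.
Let $w(\rho)$ be the minimum of $w(\cE)$ over all bundles with a
logarithmic connection on $(\PP^1,D)$ whose monodromy is $\rho$.

\begin{theorem}
\label{thm:individual}
For any $\rho$ and any $i$, we have
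$w(\rho)\leq r(\rho,a_i)\leq \lceil w(\rho)\rceil+2$.
\end{theorem}

In particular, the choice of the exceptional point in Plemelj's theorem
affects the minimal Poincar\'e rank by at most $2$.

\paragraph{Curves of higher genus}
On a curve of positive genus, the role of trivial bundles is played by
semistable bundles of degree $0$. Esnault and Viehweg \cite{EV} realized
irreducible representations by logarithmic connections on such bundles.
Esnault and Hertling \cite{EH} showed that this can be impossible for
reducible representations.

\begin{theorem}
\label{thm:genus}
Let $X$ be a compact Riemann surface of genus $g\geq 1$, and let
$D=\{a_1,\ldots,a_n\}\subset X$ with $n\geq 1$. Let $r_i$ be non-negative
integers with $\sum r_i\geq n+4g$. Then, every representation of
$\pi_1(X\setminus D)$ in $\GL_p(\CC)$ is the monodromy of a regular
singular connection
\[
 \nabla:E\longrightarrow E\otimes\Omega^1_X\Bigl(\sum (r_i+1)a_i\Bigr)
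\]
on a semistable bundle $E$ of degree $0$.
\end{theorem}

Some ingredients of the proofs are classical. The bound on the gaps in
the splitting type of an irreducible connection, and the use of reducible
representations whose local monodromies are single Jordan blocks, are due
to Bolibrukh \cite{AB,Bolibrukh1}. The saturation of a lattice comes from
G\'erard and Levelt \cite{GL}. Our main tool is a transversality
statement for lattices generated by a general vector
(Proposition \ref{prop:transversal}). Such lattices make an irreducible
connection semistable. They also have a local semistability property,
which removes the obstruction to assembling the composition factors.

\paragraph{Outline of the paper}
The local theory is developed in \S\ref{section:local}.
In \S\ref{section:global}, we first treat irreducible connections, and
then we deduce Theorems \ref{thm:main} and \ref{thm:genus}.
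Theorems \ref{thm:individual} and \ref{thm:lower} are proved in
\S\ref{section:lower}.

\section{Lattices of regular singular differential modules}
\label{section:local}

\subsection{Preliminary}

\subsubsection{Spreads}

We write $x_+:=\max(x,0)$. The gaps of a finite family of real numbers
are the differences of consecutive terms after it is arranged in
increasing order.

\begin{lemma}
\label{lem:spread}
Let $y_0\leq\cdots\leq y_{m-1}$, and let $w\geq 0$.
\begin{description}
\item[\rm(i)]
If the gaps are at most $w$, the spread is at most $w$.
\item[\rm(ii)]
If the spread is at most $w$, then $y_{m-1}-y_0\leq (m-1)w$.
\item[\rm(iii)]
If the spread is at most $w$ and $\sum y_j=w\binom{m}{2}$, then
$\sum_j(y_j-b)_+\leq\sum_j(wj-b)_+$ for every real number $b$.
\end{description}
\end{lemma}
\pf
In (i), the sequence $wj-y_j$ is non-decreasing, so the mean of its last
$h$ terms is at least its total mean. For (ii), the conditions for $h=1$
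and $h=m-1$ say that $y_{m-1}$ and $y_0$ are within $(m-1)w/2$ of the
mean. In (iii), the hypotheses mean that
$\sum_{j\geq l}y_j\leq\sum_{j\geq l}wj$ for all $l$. We apply this with
$l$ chosen so that $y_j>b$ exactly for $j\geq l$.
\qed

\subsubsection{Lattices}

Put $O:=\CC[\![t]\!]$ and $K:=\CC(\!(t)\!)$. A differential module is a
finite dimensional $K$-vector space $M$ with a $\CC$-linear operator
$\theta$ such that $\theta(fs)=tf's+f\theta s$. All differential modules
in this section are regular singular. Thus, we may write
\[
 M=K\otimes_{\CC}V,\qquad \theta=t\frac{d}{dt}+A,
\]
where the eigenvalues of $A\in\mathrm{End}(V)$ have real parts in
$[0,1)$. The lattice $M^0:=O\otimes V$ is called the Deligne lattice, and
$M\mapsto M^0$ is an exact functor \cite{Deligne}. The monodromy
$\exp(-2\pi\sqrt{-1}A)$ is scalar if and only if $A$ is scalar.
We set $m:=\dim M$.

An $O$-lattice $L\subset M$ is called an {\em $r$-lattice} if
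$t^r\theta L\subset L$. A $0$-lattice $\Lambda$ is also called
logarithmic, and its residue $\Res$ is the endomorphism of
$\Lambda/t\Lambda$ induced by $\theta$. The following description is
standard.

\begin{lemma}
\label{lem:log}
The logarithmic lattices of $M$ are exactly the lattices
\begin{equation}
\label{eq:log}
 \Lambda=\bigoplus_{j=1}^m O\,t^{d_j}e_j,
\end{equation}
where $d_1\leq\cdots\leq d_m$ are integers, and $e_1,\ldots,e_m$ is a
basis of $V$ in which $A$ is upper triangular. The diagonal entries of
the residue are $d_j+A_{jj}$. For $i\neq j$, its $(i,j)$-entry is
$A_{ij}$ if $d_i=d_j$, and $0$ otherwise.
\end{lemma}
\pf
A direct computation shows that (\ref{eq:log}) is logarithmic with the
stated residue. Conversely, let $\Lambda$ be logarithmic, and choose $N$
with $t^NM^0\subset\Lambda\subset t^{-N}M^0$. The operator $\theta$ acts
on $t^dV$ as $d+A$, and these endomorphisms have mutually disjoint
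spectra. So $\Lambda/t^NM^0=\bigoplus_d t^dW_d$ for $A$-stable subspaces
$W_d\subset V$. They increase with $d$, and we refine them to a complete
$A$-stable flag.
\qed

Let $L$ be any lattice, and let $e$ be a generator of $\bigwedge^mL$.
By regularity, $\theta e=fe$ with $f\in O$. We set
\[
 \nu(L):=\mathrm{Re}\,f(0),\qquad \sigma(L):=\nu(L)/m.
\]
These numbers do not depend on $e$. The function $\nu$ is additive in
exact sequences. For $L'\subset L$, we have $\nu(L')=\nu(L)+\dim L/L'$.
In particular, $\sigma(tL)=\sigma(L)+1$.

\begin{definition}
A lattice $L\subset M$ is called balanced if its image $L''$ in any
non-zero quotient differential module satisfies
$\sigma(L'')\leq\sigma(L)$. Equivalently,
$\sigma(L\cap M')\geq\sigma(L)$ for any non-zero differential submodule
$M'$.
\end{definition}

If $L$ is a balanced $r$-lattice, so is $t^dL$ for any integer $d$.

\subsection{Lattices generated by one vector}

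Let $\Lambda$ be a logarithmic lattice. We call $u\in\Lambda$ a
{\em generator} if its class $\bar u\in\Lambda/t\Lambda$ is a cyclic
vector of the residue, i.e., if $u,\theta u,\ldots,\theta^{m-1}u$ is a
basis of $\Lambda$. We call $\Lambda$ {\em cyclic} if it has a generator.
For a generator $u$ and an integer $r\geq 1$, we define
\[
 L_r(u):=\bigoplus_{j=0}^{m-1}O\,t^{rj}\theta^ju.
\]
It contains $t^{r(m-1)}\Lambda$, and its colength in $\Lambda$ is
$r\binom{m}{2}$. It is an $r$-lattice because
$t^{rm}\theta^mu\in t^{rm}\Lambda\subset L_r(u)$.

A cyclic logarithmic lattice is called {\em $r$-admissible} if the real
parts of the eigenvalues of its residue have gaps at most $r$.

\begin{lemma}
\label{lem:balanced}
If $\Lambda$ is $r$-admissible, $L_r(u)$ is balanced for every
generator $u$.
\end{lemma}
\pf
Consider a quotient differential module of dimension $h>0$. Let
$\Lambda''$, $L''$ and $u''$ be the images of $\Lambda$, $L_r(u)$ and
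$u$. Then, $u''$ is a generator of $\Lambda''$, and $L''=L_r(u'')$. The
eigenvalues of the residue of $\Lambda''$ are $h$ of those of $\Lambda$,
counted with multiplicities. By Lemma \ref{lem:spread} (i), we have
$\sigma(\Lambda'')\leq\sigma(\Lambda)+r(m-h)/2$. It follows that
\[
 \sigma(L'')=\sigma(\Lambda'')+\frac{r(h-1)}{2}
 \leq\sigma(\Lambda)+\frac{r(m-1)}{2}=\sigma\bigl(L_r(u)\bigr).
\]
\qed

\begin{lemma}
\label{lem:admissible}
For any $r\geq 1$, there exists an $r$-admissible lattice $\Lambda$.
If $r\geq 2$, or if $A$ is not scalar, we can moreover make
$\nu(\Lambda)-\nu(M^0)$ equal to any prescribed integer.
\end{lemma}
\pf
We use the lattices (\ref{eq:log}), for which
$\nu(\Lambda)-\nu(M^0)=\sum d_j$. The eigenvalues $\lambda_j:=A_{jj}$ can
be put in any order. Set $x_j:=d_j+\mathrm{Re}\,\lambda_j\in[d_j,d_j+1)$.

First, arrange that $\mathrm{Re}\,\lambda_j$ is non-increasing, and take
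$d_{j+1}-d_j=1$ for all $j$. Then, $0<x_{j+1}-x_j\leq 1$, so that
$\Lambda$ is $1$-admissible.

We may add the same integer to all $d_j$. Hence, for the second claim,
it is enough to obtain the other classes of $\sum d_j$ modulo $m$. We
obtain them by changing one difference $d_{l+1}-d_l$ $(1\leq l<m)$ from
$1$ to $2$, or by changing it from $1$ to $0$. If $r\geq 2$, the former
change gives an $r$-admissible lattice.

Suppose that $A$ is not scalar. We make the latter change, and we choose
the triangular basis so that the following conditions hold.
\begin{itemize}
\item
$\mathrm{Re}\,\lambda_j\geq\mathrm{Re}\,\lambda_{j+1}$ for $j\neq l$.
\item
The $2\times 2$ diagonal block of $A$ with indices $l,l+1$ is not scalar.
\end{itemize}
If $A$ has two distinct eigenvalues, we order the eigenvalues
lexicographically by real and imaginary parts. We take the smallest as
$\lambda_l$ and the largest as $\lambda_{l+1}$, and we arrange each of
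the two segments in non-increasing order. If $A$ has only one eigenvalue,
it has a Jordan block of size $k\geq 2$. We list a Jordan basis of the
other blocks in a triangular order, and insert the basis of this block
after the first $s$ vectors. For a suitable $0\leq s\leq m-k$, both $e_l$
and $e_{l+1}$ belong to the block, and then $A_{l,l+1}\neq 0$.

With this choice, the residue is a direct sum of cyclic blocks with
disjoint spectra, so it is cyclic. We have $|x_{j+1}-x_j|\leq 1$ for all
$j$, which implies that the gaps are at most $1$.
\qed

\subsection{Transversality}

\subsubsection{Statement}

Let $I$ be a finite set. For each $i\in I$, let $\Lambda_i$ be a cyclic
logarithmic lattice in a differential module of dimension $m$, and let
$r_i\geq 1$. Let $W\subset\bigoplus_i\Lambda_i$ be a finite dimensional
$\CC$-subspace. For $\bb=(b_i)\in\mathbb{Z}_{\geq 0}^I$, we set
$W_{\bb}:=W\cap\bigoplus_i t^{b_i}\Lambda_i$.

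\begin{proposition}
\label{prop:transversal}
Suppose that the following holds for every $\bb$:
\begin{equation}
\label{eq:hall}
 \dim W_{\bb}\leq\sum_{i\in I}\sum_{j=0}^{m-1}(r_ij-b_i)_+.
\end{equation}
Then, there exist generators $u_i$ of $\Lambda_i$ such that
$W\cap\bigoplus_i L_{r_i}(u_i)=0$.
\end{proposition}

The right hand side of (\ref{eq:hall}) is the dimension of
$\bigoplus_i t^{b_i}\Lambda_i/
\bigl(t^{b_i}\Lambda_i\cap L_{r_i}(u_i)\bigr)$,
so the condition is also necessary.

\subsubsection{A division lemma}

\begin{lemma}
\label{lem:division}
Let $u$ be a generator of $\Lambda$. Let $s\in L_r(u)$ lie in
$t^b\Lambda\setminus t^{b+1}\Lambda$. Write $s=Pu$, where
$P=\sum_{j=0}^{m-1}f_j\theta^j$ with $f_j\in O$. Then,
\[
 P\Lambda+\bigl(L_r(u)\cap t^b\Lambda\bigr)=t^b\Lambda.
\]
\end{lemma}
\pf
Each $f_j$ is divisible by $t^b$ and by $t^{rj}$. The polynomial
$P_0(x):=\sum_j(t^{-b}f_j)(0)\,x^j$ is non-zero, and its degree $d$
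satisfies $rd\leq b$. For $c\geq 0$ and $v\in\Lambda$, the class of
$P(t^cv)$ in $t^{b+c}\Lambda/t^{b+c+1}\Lambda$ is
$t^{b+c}P_0(\Res+c)\bar v$.

Because $\Lambda/t\Lambda=\CC[\Res]\,\bar u$, division by $P_0(x+c)$ with
remainder gives
\[
 \Lambda/t\Lambda=\mathrm{Im}\,P_0(\Res+c)+\sum_{j<d}\CC\,\Res^j\bar u.
\]
For $j<d$, the element $t^{b+c}\theta^ju$ belongs to
$L_r(u)\cap t^b\Lambda$. Consequently,
\[
 t^{b+c}\Lambda\subset
 P\Lambda+\bigl(L_r(u)\cap t^b\Lambda\bigr)+t^{b+c+1}\Lambda
\]
for all $c\geq 0$. The lemma follows since
$t^{b+c}\Lambda\subset L_r(u)$ for large $c$.
\qed

\subsubsection{Proof of Proposition \ref{prop:transversal}}

Put $N_i:=r_i(m-1)$ and $Z_i:=\bigoplus_{j=0}^{m-1}t^{r_ij}O\subset O^m$.
For $v\in\Lambda_i$, let $G_v:O^m\to\Lambda_i$ be the $O$-linear map
$(f_j)\mapsto\sum f_j\theta^jv$. It depends $\CC$-linearly on $v$. If
$u_i$ is a generator, $G_{u_i}$ is an isomorphism which sends $Z_i$ onto
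$L_{r_i}(u_i)$. For a tuple of generators $u=(u_i)$ and for $\bb$ with
$0\leq b_i\leq N_i$, the maps $G_{u_i}^{-1}$ induce
\[
 T_{\bb}(u):W_{\bb}\longrightarrow\bigoplus_{i\in I}Q_i,
 \qquad
 Q_i:=t^{b_i}O^m\big/\bigl(t^{b_i}O^m\cap Z_i\bigr).
\]
The source and the target do not depend on $u$. The map depends only on
the classes of $u_i$ modulo $t^{N_i+1}\Lambda_i$, and it is a regular
function on a non-empty Zariski open subset of
$\prod_i\Lambda_i/t^{N_i+1}\Lambda_i$. We fix $u$ at which all the
finitely many maps $T_{\bb}$ attain their maximal ranks.

Suppose that $s=(s_i)$ is a non-zero element of
$W\cap\bigoplus L_{r_i}(u_i)$. Let $b_i$ be the largest integer not
exceeding $N_i$ such that $s_i\in t^{b_i}\Lambda_i$. Then, $s$ is in the
kernel of $T_{\bb}(u)$. Let us show that $T_{\bb}(u)$ is surjective.

If $b_i=N_i$, we have $Q_i=0$. Suppose $b_i<N_i$, so that
$s_i\notin t^{b_i+1}\Lambda_i$. Write $s_i=Pu_i$ as in
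Lemma \ref{lem:division}. For $v\in\Lambda_i$, we replace $u_i$ by
$u_i+\epsilon v$, keeping the other generators fixed. We have
\[
 \frac{d}{d\epsilon}\Big|_{\epsilon=0}G_{u_i+\epsilon v}^{-1}s_i
 =-G_{u_i}^{-1}G_vG_{u_i}^{-1}s_i=-G_{u_i}^{-1}(Pv).
\]
At a point where a family of linear maps has maximal rank, its derivative
sends the kernel into the image. Thus, the image of $T_{\bb}(u)$ contains
the class of $G_{u_i}^{-1}(Pv)$ in the summand $Q_i$, for every $v$.
By Lemma \ref{lem:division}, these classes exhaust $Q_i$.

We have shown that $T_{\bb}(u)$ is surjective and has a non-zero kernel.
This contradicts (\ref{eq:hall}).
\qed

\subsection{Extensions}

\begin{lemma}
\label{lem:extension}
Let $0\to M'\to M\to M''\to 0$ be an exact sequence of differential
modules. Let $L'\subset M'$ and $L''\subset M''$ be $r$-lattices.
Suppose that no non-zero morphism of differential modules
$\varphi:M'\to M''$ satisfies $\varphi(L')\subset t^{r+1}L''$. Then, $M$
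has an $r$-lattice which induces $L'$ and $L''$.
\end{lemma}
\pf
Put $H:=\Hom_K(M'',M')$ and $H_0:=\Hom_O(L'',L')$. A $K$-linear section
$\iota:M''\to M$ defines $B:=\theta\iota-\iota\theta\in H$. The lattice
$L'\oplus\iota(L'')$ is an $r$-lattice if $B\in t^{-r}H_0$. Adding
$Y\in H$ to $\iota$ adds $\theta Y$ to $B$, where $\theta$ denotes the
induced operator on $H$. So it suffices to prove
$H=\theta H+t^{-r}H_0$.

For $\varphi\in\Hom_K(M',M'')$ and $Y\in H$, let
$\langle\varphi,Y\rangle$ be the constant term of $\tr(\varphi Y)$. This
pairing identifies the full $\CC$-linear dual of $H/t^{-r}H_0$ with
$t^{r+1}\Hom_O(L',L'')$. It satisfies
$\langle\varphi,\theta Y\rangle=-\langle\theta\varphi,Y\rangle$. Hence,
a linear form vanishing on $\theta H+t^{-r}H_0$ is given by a morphism of
differential modules $\varphi$ with $\varphi(L')\subset t^{r+1}L''$. By
the assumption, it is $0$.
\qed

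\begin{proposition}
\label{prop:extension}
Let $0=M_0\subset M_1\subset\cdots\subset M_q=M$ be differential
submodules. Let $L^{(k)}$ be balanced $r$-lattices of $M_k/M_{k-1}$ such
that $\sigma(L^{(k)})-\sigma(L^{(l)})<r+1$ for $k<l$. Then, $M$ has an
$r$-lattice which induces all the $L^{(k)}$.
\end{proposition}
\pf
By induction on $q$, we have such a lattice $L'$ in $M_{q-1}$. Suppose
that a non-zero morphism $\varphi:M_{q-1}\to M/M_{q-1}$ sends $L'$ into
$t^{r+1}L^{(q)}$. Take the least $k$ with $\varphi(M_k)\neq 0$. Then,
$\varphi$ induces a surjection $\psi$ from $M_k/M_{k-1}$ onto
$N:=\varphi(M_k)$, and $\psi(L^{(k)})\subset t^{r+1}(L^{(q)}\cap N)$.
Since both lattices are balanced,
\[
 \sigma(L^{(k)})\geq\sigma\bigl(\psi(L^{(k)})\bigr)
 \geq r+1+\sigma(L^{(q)}\cap N)\geq r+1+\sigma(L^{(q)}).
\]
This is excluded by the assumption, so Lemma \ref{lem:extension} applies.
\qed

\section{Construction of the connections}
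\label{section:global}

\subsection{Preliminary}

Let $X$ be a compact Riemann surface of genus $g$, and let
$D=\{a_1,\ldots,a_n\}$ be a non-empty finite subset. By \cite{Deligne},
representations of $\pi_1(X\setminus D)$ are equivalent to locally free
$\cO_X(\ast D)$-modules $\cM$ with a regular singular connection
$\nabla$. We choose a local coordinate $t$ at each $a_i$. The formal
completion $M_i$ of $\cM$ at $a_i$ is a differential module with
$\theta=\nabla_{t\partial_t}$.

To give a vector bundle $E\subset\cM$ with $E(\ast D)=\cM$ is to give a
lattice $L_i\subset M_i$ for each $i$. The connection on $E$ has a pole
of order at most $r_i+1$ at $a_i$ if and only if $L_i$ is an
$r_i$-lattice. We call $E$ logarithmic if all $L_i$ are logarithmic.
The residue theorem for $\det E$ gives the slope of $E$:
\begin{equation}
\label{eq:fuchs}
 \mu(E)=-\sum_{i=1}^n\sigma(L_i).
\end{equation}
A semistable bundle of degree $0$ on $\PP^1$ is trivial, and a global
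frame turns its connection into a system. Hence,
Theorems \ref{thm:main} and \ref{thm:genus} both assert the existence of
$r_i$-lattices which define a semistable bundle of degree $0$.

\subsection{A criterion for semistability}

Let $I\subset\{1,\ldots,n\}$ be non-empty, let $r_i\geq 1$ $(i\in I)$,
and put $r:=\sum_{i\in I}r_i$. Let $\cE\subset\cM$ be a logarithmic
bundle of rank $m\geq 2$ whose lattices $\Lambda_i$ $(i\in I)$ are
cyclic. For generators $u=(u_i)_{i\in I}$, let $E_u\subset\cE$ be
obtained by replacing $\Lambda_i$ with $L_{r_i}(u_i)$ for $i\in I$.

\begin{proposition}
\label{prop:criterion}
Suppose that $\chi(X,\cE)=r\binom{m}{2}$. Suppose also that
$r\geq w(\cE)$ if $g=0$, and that $r\geq w(\cE)+2g+2$ if $g\geq 1$. Then,
$E_u$ is semistable of slope $g-1$ for a suitable $u$.
\end{proposition}
\pf
We first prove that every effective divisor $B$ satisfies
\begin{equation}
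\label{eq:sections}
 h^0\bigl(\cE(-B)\bigr)\leq\sum_{j=0}^{m-1}(rj-\deg B)_+.
\end{equation}
Let $\mu_0\leq\cdots\leq\mu_{m-1}$ be the Harder-Narasimhan slopes of
$\cE$, and put $y_j:=\mu_j+1-g$. By the Riemann-Roch theorem,
$\sum y_j=r\binom{m}{2}$. If $g=0$, the left hand side of
(\ref{eq:sections}) is $\sum(y_j-\deg B)_+$, and we apply
Lemma \ref{lem:spread} (iii).

Suppose $g\geq 1$, and put $c:=g+1$. For a semistable bundle $G$ with
$x:=\mu(G)+1-g$, we have
\[
 h^0(G)/\rk G\leq\max\bigl(0,\,x,\,(x+c)/2\bigr)
 =\tfrac12(x+c)_++\tfrac12(x-c)_+.
\]
Indeed, $h^0(G)=0$ if $\mu(G)<0$, and $h^1(G)=0$ if $\mu(G)>2g-2$. In the
remaining range, Clifford's inequality $h^0(G)\leq\frac12\deg G+\rk G$
holds. (See \cite{BGN} for $g\geq 2$. For $g=1$, it follows from
$h^0(G(-a_1))=0$.) Put $\delta:=r-2c$ and $s:=\deg B/r$. We have
\[
 y_j-rs\pm c=\bigl(y_j-c(m-1)-\delta s\bigr)
 +2c\Bigl(\frac{m-1\pm1}{2}-s\Bigr).
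\]
The numbers $y_j-c(m-1)$ have sum $\delta\binom{m}{2}$ and spread at most
$\delta$. Summing over the Harder-Narasimhan factors and using
Lemma \ref{lem:spread} (iii), we obtain
\[
 h^0\bigl(\cE(-B)\bigr)\leq\delta\sum_j(j-s)_+
 +2c\cdot\frac{m}{2}\sum_{\pm}\Bigl(\frac{m-1\pm1}{2}-s\Bigr)_+.
\]
It remains to bound $\frac m2\sum_{\pm}(\frac{m-1\pm 1}{2}-s)_+$ by
$\sum_j(j-s)_+$. Because $x_+=(x+|x|)/2$, this amounts to
$\sum_j|j-s|\geq m\max\bigl(\frac12,|s-\frac{m-1}{2}|\bigr)$.
The latter holds by the triangle inequality and by
$\sum_j|j-s|\geq\lfloor m^2/4\rfloor\geq m/2$. This proves
(\ref{eq:sections}).

We regard $W:=H^0(X,\cE)$ as a subspace of $\bigoplus_{i\in I}\Lambda_i$.
The inequality (\ref{eq:sections}) for $B=\sum b_ia_i$ implies
(\ref{eq:hall}). By Proposition \ref{prop:transversal}, we can choose $u$
with $H^0(X,E_u)=0$. The colength of $E_u$ in $\cE$ is $r\binom{m}{2}$,
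so $\chi(X,E_u)=0$, i.e., $\mu(E_u)=g-1$. A subbundle of $E_u$ has no
non-zero sections, and hence its slope is at most $g-1$.
\qed

\subsection{The case of irreducible connections}

In Theorems \ref{thm:main} and \ref{thm:genus}, we are free to decrease
the $r_i$ as long as the hypothesis is preserved. For the rest of this
section, we therefore assume that
\[
 r:=\sum_{i=1}^nr_i=
 \begin{cases}
 n-2 & (g=0,\ n\geq 3),\\
 n+4g & (g\geq 1).
 \end{cases}
\]
Put $I:=\{i\,|\,r_i\geq 1\}$. After renumbering, we have $1\in I$.

\begin{lemma}
\label{lem:gaps}
If $\cM$ is irreducible of rank at least $2$, every logarithmic bundle
$\cE\subset\cM$ satisfies $w(\cE)\leq 2g-2+n$.
\end{lemma}
\pf
Let $F\neq 0,\cE$ be a term of the Harder-Narasimhan filtration. The
$\cO_X$-linear map $F\to(\cE/F)\otimes\Omega^1_X(D)$ induced by $\nabla$
is non-zero by irreducibility. So the smallest slope of $F$ exceeds the
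largest slope of $\cE/F$ by at most $2g-2+n$. We conclude by
Lemma \ref{lem:spread} (i).
\qed

\begin{proposition}
\label{prop:irreducible}
If $\cM$ is irreducible, there exists a semistable bundle $E\subset\cM$
of integral slope, whose lattice at $a_i$ is a balanced $r_i$-lattice for
$i\in I$, and is the Deligne lattice for $i\notin I$.
\end{proposition}
\pf
If the rank $m$ is $1$, we take the Deligne lattices at all points.
Suppose $m\geq 2$. There exists $i_0\in I$ such that $r_{i_0}\geq 2$, or
such that the local monodromy at $a_{i_0}$ is not scalar. For $g\geq 1$,
this follows from $r>n$. If it failed for $g=0$, then $n-2$ of the local
monodromies would be scalar. The monodromy group would be commutative,
contrary to irreducibility.

Let $\cE$ be defined by $r_i$-admissible lattices for $i\in I$ and by
the Deligne lattices for $i\notin I$. Applying
Lemma \ref{lem:admissible} at $a_{i_0}$, we can give $\cE$ any degree,
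and we arrange that $\chi(X,\cE)=r\binom{m}{2}$. By Lemma \ref{lem:gaps}
and Proposition \ref{prop:criterion}, some $E_u$ is semistable of slope
$g-1$. Its lattices at $a_i$ $(i\in I)$ are balanced by
Lemma \ref{lem:balanced}.
\qed

\subsection{The end of the proof of Theorems \ref{thm:main}
and \ref{thm:genus}}

Let $\cM$ be arbitrary, and take a composition series
$0=\cM_0\subset\cM_1\subset\cdots\subset\cM_q=\cM$. Let
$E^{(k)}\subset\cM_k/\cM_{k-1}$ be given by
Proposition \ref{prop:irreducible}, with lattices $L^{(k)}_i$.
Multiplying the lattices for $i\in I$ by powers of $t$ preserves all the
properties in that proposition. Hence, we may assume that
\[
 \sigma(L^{(k)}_1)\in(0,1],\qquad
 \sigma(L^{(k)}_i)\in[0,1)\quad(i\neq 1).
\]
Put $s:=\max(1,n-1)$. By (\ref{eq:fuchs}), the integer
$s_k:=-\mu(E^{(k)})$ satisfies $1\leq s_k\leq s$. In particular,
$0\leq s-s_k\leq r$. We choose integers $0\leq d_{k,i}\leq r_i$ with
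$\sum_id_{k,i}=s-s_k$, and we replace $L_i^{(k)}$ by
$t^{d_{k,i}}L_i^{(k)}$.

Now all $E^{(k)}$ have slope $-s$. For each $i$, the numbers
$\sigma(L_i^{(k)})$ $(k=1,\ldots,q)$ lie in one half-open interval of
length $r_i+1$. For $i\in I$, Proposition \ref{prop:extension} gives an
$r_i$-lattice of $M_i$ inducing all the $L_i^{(k)}$. For $i\notin I$, the
Deligne lattice of $M_i$ does so by exactness.

The resulting bundle $E\subset\cM$ is a successive extension of the
$E^{(k)}$, so it is semistable of slope $-s$. The bundle $E(sa_1)$ is
semistable of degree $0$, and its lattice at each $a_i$ is an
$r_i$-lattice. This proves both theorems.
\qed

\begin{remark}
For $g=0$, the construction gives a system which is block upper
triangular with respect to any given composition series of $\rho$.
\end{remark}

\section{Lower bounds}
\label{section:lower}

In this section, $X=\PP^1$ and $n\geq 3$. Let $\cM$ correspond to a
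representation $\rho$ of rank $p$.

\subsection{Spreads and Poincar\'e ranks}

We say that two lattices $L$ and $L'$ are {\em $s$-close} if there are a
basis $e_1,\ldots,e_p$ of $L$ and integers $d_1\leq\cdots\leq d_p$ with
gaps at most $s$, such that the $t^{d_j}e_j$ form a basis of $L'$. This
relation is symmetric.

\begin{lemma}
\label{lem:close}
If the lattices of $E,E'\subset\cM$ at $a_i$ are $s_i$-close for each
$i$, then $w(E)\leq w(E')+\sum s_i$.
\end{lemma}
\pf
On $\PP^1$, the sum of the $h$ largest terms of the splitting type is the
maximal degree of a subbundle of rank $h$. Let $F\subset E$ be a
subbundle of rank $h$, and let $F'\subset E'$ be the subbundle which
agrees with it outside $D$. Let $d_{i,1}\leq\cdots\leq d_{i,p}$ describe
the lattice of $E'$ in terms of that of $E$ at $a_i$. Taking exterior
powers, we obtain
\[
 \deg F\leq\deg F'+\sum_i\sum_{j>p-h}d_{i,j},
 \qquad
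 \deg E=\deg E'+\sum_i\sum_jd_{i,j}.
\]
By Lemma \ref{lem:spread} (i), it follows that
$\mu(F)-\mu(E)\leq\bigl(w(E')+\sum s_i\bigr)(p-h)/2$.
\qed

The next lemma belongs to the theory of saturated lattices
(compare \cite{GL,Corel}). We include a proof.

\begin{lemma}
\label{lem:saturation}
An $r$-lattice $L$ is $r$-close to the smallest logarithmic lattice
$\Lambda$ containing it.
\end{lemma}
\pf
Choose a basis $e_j$ of $\Lambda$ and integers
$0\leq d_1\leq\cdots\leq d_p$ such that the $t^{d_j}e_j$ form a basis of
$L$. Write $\theta e_j=\sum_iC_{ij}e_i$ with $C_{ij}\in O$. Since $L$ is
an $r$-lattice, $t^{r+d_j-d_i}C_{ij}\in O$. If $d_{l+1}-d_l>r$, then
$C_{ij}\in tO$ for $j\leq l<i$. In that case,
$t\Lambda+\sum_{j\leq l}Oe_j$ is a logarithmic lattice containing $L$,
contrary to the minimality of $\Lambda$.
\qed

\begin{corollary}
\label{cor:necessary}
If a regular system on $(\PP^1,D)$ has monodromy $\rho$ and Poincar\'e
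ranks $r_i$, then $w(\rho)\leq\sum r_i$.
\end{corollary}
\pf
The system defines a trivial bundle in $\cM$, whose spread is $0$. We
apply Lemmas \ref{lem:close} and \ref{lem:saturation} to it.
\qed

\subsection{Proof of Theorem \ref{thm:individual}}

The first inequality is a case of Corollary \ref{cor:necessary}. For the
second, we may assume $p\geq 2$. Put $r:=\lceil w(\rho)\rceil+2$, and
take a logarithmic bundle $\cE'\subset\cM$ with $w(\cE')=w(\rho)$. Write
its lattice at $a_i$ in the form (\ref{eq:log}). We add to $(d_j)$ an
increasing sequence of integers whose gaps are $1$ or $2$. The new
lattice is logarithmic, and it is cyclic because the eigenvalues of its
residue are distinct. The sum of the added sequence can be any integer.
So we can arrange that the new bundle $\cE$ satisfies
$\chi(\PP^1,\cE)=r\binom{p}{2}$. By Lemma \ref{lem:close},
$w(\cE)\leq r$. Proposition \ref{prop:criterion} with $I=\{i\}$ gives a
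trivial bundle $E_u(a_i)$, and hence $r(\rho,a_i)\leq r$.
\qed

\subsection{Proof of Theorem \ref{thm:lower}}

We write $p=2q+2$ with $q\geq 1$, and we put $\delta:=n-2$. We choose a
coordinate $z$ with $a_n=\infty$, and we set $f:=\prod_{i<n}(z-a_i)$.

\subsubsection{A connection of rank $2q+1$}

Consider the connection of rank two with a frame $e_1,e_2$ given by
\[
 \nabla_{\partial_z}e_1=f^{-1}e_2,\qquad
 \nabla_{\partial_z}e_2=-\frac{\delta^2}{4}z^{\delta-1}e_1.
\]
At $a_i$ $(i<n)$, it has a simple pole with a non-zero nilpotent residue.
Near $\infty$, the possibly two-valued frame $e_1':=z^{\delta/2}e_1$,
$e_2':=z^{-\delta/2}e_2$ satisfies
\[
 \nabla_{z\partial_z}e_1'=\frac{\delta}{2}e_1'
 +\frac{z^{\delta+1}}{f}e_2',\qquad
 \nabla_{z\partial_z}e_2'=-\frac{\delta^2}{4}e_1'-\frac{\delta}{2}e_2'.
\]
Since $f$ is monic of degree $\delta+1$, the residue in this frame is
again non-zero and nilpotent.

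Let $\cH$ be the $2q$-th symmetric power. The monomials of degree $2q$ in
$e_1',e_2'$ are single-valued. The Deligne lattices of $\cH$ are spanned
by these monomials at $\infty$, and by the monomials in $e_1,e_2$ at the
other points. Each local monodromy is a single unipotent Jordan block.
The bundle $H^0\subset\cH$ defined by the Deligne lattices contains
$\cO(q\delta)$, because the section
$e_1^{2q}=z^{-q\delta}(e_1')^{2q}$ vanishes to order $q\delta$ at
$\infty$.

Any horizontal map $\cH\to\cO(\ast D)$ is $0$. Indeed, it sends $H^0$ to
$\cO$, so it kills the subbundle $\cO(q\delta)$. It therefore kills
$e_1^{2q}$ and all its derivatives, which span $\cH$ generically.

\subsubsection{An extension}

Let $g_1,\ldots,g_n\in\GL(V)$ be the local monodromies of $\cH$, with
$g_1\cdots g_n=1$. A linear form vanishing on
$\sum_ig_1\cdots g_{i-1}(g_i-1)V$ is invariant under $g_1$, then under
$g_2$, and so on. By the preceding paragraph it is $0$, so this sum is
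$V$. Choose $v_i\in V\setminus(g_i-1)V$. After modifying each $v_i$ by an
element of $(g_i-1)V$, we have $\sum_ig_1\cdots g_{i-1}v_i=0$. The
matrices
\[
 \begin{pmatrix} g_i & v_i\\ 0 & 1\end{pmatrix}
\]
then define a representation $\rho$ of rank $p$. Each of them is a single
unipotent Jordan block. The corresponding connection fits into an exact
sequence
\[
 0\longrightarrow\cH\longrightarrow\cM
 \stackrel{\pi}{\longrightarrow}\cO(\ast D)\longrightarrow 0.
\]

\begin{lemma}
\label{lem:example}
Every logarithmic bundle $\cE\subset\cM$ satisfies
$(p-1)\,w(\cE)\geq q\delta$.
\end{lemma}
\pf
After twisting by a divisor supported in $D$, we may assume that
$\pi(\cE)=\cO$. Write the lattice of $\cE$ at $a_i$ in the form
(\ref{eq:log}). The endomorphism $A$ is a single nilpotent Jordan block,
so it has only one stable hyperplane. That hyperplane is spanned by the
first $p-1$ basis vectors, and it spans the kernel of $\pi$. Thus,
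$\pi(\cE)=\cO$ means $d_p=0$. All $d_j$ are then non-positive, so the
lattice contains the Deligne lattice.

Consequently, $\cE\supset H^0\supset\cO(q\delta)$, while $\cE$ surjects
onto $\cO$. The largest term of its splitting type is at least $q\delta$,
and the smallest is at most $0$. We apply Lemma \ref{lem:spread} (ii).
\qed

By Lemma \ref{lem:example} and Corollary \ref{cor:necessary}, every
regular system with monodromy $\rho$ satisfies
$\sum r_i\geq q\delta/(p-1)$. As $q=(p-2)/2$, this is the inequality of
Theorem \ref{thm:lower}.
\qed

\begin{thebibliography}{99}

\bibitem{AB}
D. V. Anosov, A. A. Bolibruch,
{\em The Riemann-Hilbert problem},
Aspects of Mathematics {\bf E22}, Vieweg, 1994.

\bibitem{Bolibrukh1}
A. A. Bolibrukh,
{\em The Riemann-Hilbert problem},
Russian Math. Surveys {\bf 45} (1990), no. 2.

\bibitem{Bolibrukh2}
A. A. Bolibrukh,
{\em On sufficient conditions for the positive solvability of the
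Riemann-Hilbert problem},
Math. Notes {\bf 51} (1992), 110--117.

\bibitem{BGN}
L. Brambila-Paz, I. Grzegorczyk, P. E. Newstead,
{\em Geography of Brill-Noether loci for small slopes},
J. Algebraic Geom. {\bf 6} (1997), 645--669.

\bibitem{Corel}
E. Corel,
{\em On Fuchs' relation for linear differential systems},
Compositio Math. {\bf 140} (2004), 1367--1398.

\bibitem{Dekkers}
W. Dekkers,
{\em The matrix of a connection having regular singularities on a vector
bundle of rank $2$ on $\PP^1(\CC)$},
Lecture Notes in Math. {\bf 712}, Springer, 1979, 33--43.

\bibitem{Deligne}
P. Deligne,
{\em \'Equations diff\'erentielles \`a points singuliers r\'eguliers},
Lecture Notes in Math. {\bf 163}, Springer, 1970.

\bibitem{EH}
H. Esnault, C. Hertling,
{\em Semistable bundles on curves and reducible representations of the
fundamental group},
Internat. J. Math. {\bf 12} (2001), 847--855.

\bibitem{EV}
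H. Esnault, E. Viehweg,
{\em Semistable bundles on curves and irreducible representations of the
fundamental group},
Contemp. Math. {\bf 241} (1999), 129--138.

\bibitem{GL}
R. G\'erard, A. H. M. Levelt,
{\em Invariants mesurant l'irr\'egularit\'e en un point singulier des
syst\`emes d'\'equations diff\'erentielles lin\'eaires},
Ann. Inst. Fourier {\bf 23} (1973), 157--195.

\bibitem{GP}
R. R. Gontsov, V. A. Poberezhnyi,
{\em Various versions of the Riemann-Hilbert problem for linear
differential equations},
Russian Math. Surveys {\bf 63} (2008), 603--639.

\bibitem{Kostov}
V. P. Kostov,
{\em Fuchsian linear systems on $\CC P^1$ and the Riemann-Hilbert
problem},
C. R. Acad. Sci. Paris S\'er. I Math. {\bf 315} (1992), 143--148.

\bibitem{Plemelj}
J. Plemelj,
{\em Riemannsche Funktionenscharen mit gegebener Monodromiegruppe},
Monatsh. Math. Phys. {\bf 19} (1908), 211--245.

\bibitem{VG}
I. V. V'yugin, R. R. Gontsov,
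{\em Additional parameters in inverse problems of monodromy},
Sb. Math. {\bf 197} (2006), 1753--1773.

\end{thebibliography}

\end{document}
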